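\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Squares of conjugacy classes]{The exact covering bound for squares of conjugacy classes in alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the conjugacy class of a permutation $\sigma$ in $\Sym(n)$, where $n$ is large. We prove that $C^{2}=\Alt(n)$ whenever $\sigma$ has at most $\lceil n/4\rceil+1$ cycles. By a theorem of Bertram from 1972, this bound is best possible for every $n$. It follows that the optimal exponent in the robust form of Thompson's conjecture for alternating groups is $3/4$, which solves a problem of Keller, Lifshitz, Marmor and Sheinfeld. We also give a covering criterion which allows almost $n/2$ cycles. The proofs of the two covering theorems are constructive and use no character theory.
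\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a non-abelian finite simple group. By the theorem of Liebeck and Shalev \cite{LS} and its generalization by Mar\'oti and Pyber \cite{MP}, a product of normal subsets covers $G$ as soon as the product of their sizes exceeds a fixed power of $|G|$. Mar\'oti and Pyber view their work as an approach to Thompson's conjecture that $G$ is the square of a conjugacy class. They ask how few large factors are needed to cover $G$, and how large these have to be. For alternating groups they use eight factors. This was reduced to four by Garonzi and Mar\'oti \cite{GM} and to three by Dona \cite{D}.

Two arbitrary large classes need not cover $G$. For two equal classes Shalev \cite[Conjecture 10.3]{Sh} proposed the following. Put $\delta(C)=0$ if $C=C^{-1}$ and $\delta(C)=1$ otherwise.

\begin{conjecture}
\label{c1}
There is a constant $\theta>1$ such that $|C^{2}|\geq\min\{|C|^{\theta},|G|-\delta(C)\}$ for every conjugacy class $C$ of a non-abelian finite simple group $G$.
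\end{conjecture}

For classes of size at most $|G|^{1-\epsilon}$, growth of this kind was established in \cite{GPSSz}. The remaining assertion, that every sufficiently large class has its square containing $G\setminus\{1\}$, is called the robust Thompson conjecture. It fails for classical groups (see \cite{She} and \cite{KLMS}).

For alternating groups the question goes back to Gleason, who showed that every even permutation is a product of two $n$-cycles (see \cite{H}). Bertram \cite{B} proved that for $n\geq5$ the class of $l$-cycles has square $\Alt(n)$ if and only if $l\geq\lfloor 3n/4\rfloor$. We always count fixed points as cycles, so this says that the number of cycles is at most $\lceil n/4\rceil+1$. For a permutation of arbitrary type and large $n$, Larsen and Shalev obtained the same conclusion when there are at most $n^{1/128}$ cycles \cite{LaSh1}, and then at most $n^{1/4-\epsilon}$ cycles \cite{LaSh2}. Keller, Lifshitz and Sheinfeld \cite{KLS} reached $n^{2/5-\epsilon}$. Recently Keller, Lifshitz, Marmor and Sheinfeld \cite{KLMS} reached $cn$ for an unspecified small constant $c$, thereby proving the robust conjecture for large alternating groups. They pose the problem of finding the optimal exponent.

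Our main result is that Bertram's bound is the exact answer for all cycle types.

\begin{theorem}
\label{main}
Let $n\geq 3\cdot10^{6}$ and let $C$ be the conjugacy class in $\Sym(n)$ of a permutation with at most $\lceil n/4\rceil+1$ cycles. Then $C^{2}=\Alt(n)$.
\end{theorem}

The same argument shows that short cycles other than fixed points do very little harm.

\begin{theorem}
\label{second}
Let $\sigma\in\Sym(n)$ have cycle lengths $a_{1},\ldots,a_{\ell}$, of which $f$ are equal to $1$. Assume that at least $400\sqrt{n}$ points lie in cycles of length at least $4$ and that
$$3f\leq\sum_{i=1}^{\ell}\max\{a_{i}-4,0\}.$$
Then the conjugacy class $C$ of $\sigma$ in $\Sym(n)$ satisfies $C^{2}=\Alt(n)$.
\end{theorem}

For a derangement the displayed inequality holds automatically, and $\sigma$ may have $(1/2-o(1))n$ cycles. The class of $(\lfloor 3n/4\rfloor-1)$-cycles shows that one cannot add $11$ to the right-hand side. The order of magnitude $\sqrt n$ cannot be lowered either (Lemma \ref{sharp}).

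These theorems determine the exponents in question.

\begin{corollary}
\label{cor}
Let $\epsilon>0$ and $1<\theta<4/3$. The following hold for $G=\Alt(n)$ and all sufficiently large $n$.
\begin{enumerate}[(i)]
\item If $S$ is a normal subset of $G$ with $|S|\geq|G|^{3/4+\epsilon}$, then $S^{2}\supseteq G\setminus\{1\}$.
\item Every conjugacy class $C$ of $G$ satisfies $|C^{2}|\geq\min\{|C|^{\theta},|G|-\delta(C)\}$.
\end{enumerate}
Both $3/4$ and $4/3$ are best possible.
\end{corollary}

To write a given even permutation $g$ as a product of two conjugates of $\sigma$, we cut the cycles of both $\sigma$ and $g$ into short pieces. We solve the resulting problem by a disjoint union of small explicit configurations, and then reassemble the cycles of $g$ and those of $\sigma$ by two operations which do not disturb each other. Working on invariant subsets is the cancellation method of \cite{LaSh2}, and joining cycles by transpositions is classical; see \cite{Dv,EKS,D}. Theorems \ref{main} and \ref{second} are proved from scratch. Corollary \ref{cor} also uses results from \cite{B,EKS,LT,LSS}.

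The numerical constants have not been optimized. Some restriction on $n$ is needed in Theorem \ref{main}, since the square of the class of $(12)(34)(56)$ in $\Sym(6)$ contains no $3$-cycle. We do not determine the exceptions of small degree.

\section{Tiles}

In this section we introduce the small configurations and the operations on them. Permutations act on the right.

A \emph{tile} is a pair $(x,y)$ of permutations of a finite set having the same cycle type, together with a set of points called \emph{marks}. We require that different marks lie in different cycles of $x$ and in different cycles of $y$, and that the cycles of $x$ and of $y$ through any one mark have the same length. The cycle lengths of $x$ are the \emph{pieces} of the tile. A piece is \emph{marked} if its cycle contains a mark. The cycles of $xy$ are the \emph{faces}. The \emph{type} of the tile is the symbol $(\text{pieces}\mid\text{lengths of faces})$. A disjoint union of tiles is a tile.

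For a point $p$, let $R(p)$ be the face containing $p$ and let $L(p)$ be the face containing $p^{x^{-1}}$. A point $p$ which is not a mark is a \emph{link} between $L(p)$ and $R(p)$ if these faces differ, and a \emph{loop} at $R(p)$ otherwise.

We use throughout that multiplication, on either side, by a transposition of points from two different cycles joins these cycles and leaves the others unchanged.

\begin{lemma}
\label{fuse}
Two marked pieces $a$ and $a'$ of a tile can be replaced by a marked piece $a+a'$ without changing $xy$.
\end{lemma}

\begin{proof}
Let $\tau$ be the transposition of the two marks. Take $(x\tau,\tau y)$ and discard one of the two marks.
\end{proof}

\begin{lemma}
\label{switch}
Let $p$ and $q$ be points which are not marks. Assume that the faces $R(p)$, $R(q)$, $L(q)$ are distinct and that $L(p)\neq L(q)$. Put $\tau=(p\,q)$. Then $(x,\tau y\tau)$ is a tile with the same marks and pieces. Its faces are obtained by joining $R(p)$ with $R(q)$ and $L(p)$ with $L(q)$.
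\end{lemma}

\begin{proof}
The first statement holds since $\tau$ fixes every mark. The second follows from
$$x\tau y\tau=\big(p^{x^{-1}}\ \,q^{x^{-1}}\big)\cdot xy\cdot\tau. \qedhere$$
\end{proof}

We call this operation \emph{switching} $p$ and $q$. As $x$ is not changed, the new faces $L(r)$ and $R(r)$ of any point $r$ contain the old ones.

\begin{lemma}
\label{graft}
Let $(x_{1},y_{1})$ and $(x_{2},y_{2})$ be tiles whose underlying sets meet in a single point $\omega$, which is a mark of both. Then $(x_{1}x_{2},y_{2}y_{1})$ is a tile. The pieces $a_{1},a_{2}$ at $\omega$ are replaced by a marked piece $a_{1}+a_{2}-1$. The face $L(\omega)$ of the first tile and the face $R(\omega)$ of the second, of lengths $b_{1}$ and $b_{2}$ say, are replaced by one face of length $b_{1}+b_{2}-1$. The other pieces and faces are unchanged. The links of the first tile remain links. If the second tile has only one face, then its loops are loops at the new face.
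\end{lemma}

\begin{proof}
The statement on pieces is clear. Put $g_{i}=x_{i}y_{i}$. Then $x_{1}x_{2}y_{2}y_{1}=(x_{1}g_{2}x_{1}^{-1})g_{1}$, and $x_{1}g_{2}x_{1}^{-1}$ is obtained from $g_{2}$ by writing $\omega^{x_{1}^{-1}}$ in place of $\omega$. This gives the faces. Let $x=x_{1}x_{2}$ and $p\neq\omega$. If $p$ belongs to the first tile, then $p^{x^{-1}}=p^{x_{1}^{-1}}$. If $p$ belongs to the second, then $p^{x^{-1}}$ is either $\omega^{x_{1}^{-1}}$ or a point of the second tile other than $\omega$. The last two statements follow.
\end{proof}

We call this \emph{grafting} the second tile onto the first. The basic tiles are listed in Table \ref{t}, where $a,b,c,d$ denote the points $10,11,12,13$. Every entry can be checked directly. In the table, exponents denote repetition. Pieces of size $1$ are unmarked, except in $(1\mid1)$. All other pieces are marked unless they carry a bar.

\begin{table}[ht]
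\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|}
\hline
type & $x$ and $y$ & $xy$ & marks & links, loops\\
\hline
$(1\mid1)$ & $(1)$,\ $(1)$ & $(1)$ & $1$ & \\
$(3\mid3)$ & $(123)$,\ $(123)$ & $(132)$ & $1$ & $2$\\
$(2,1\mid3)$ & $(12)$,\ $(13)$ & $(123)$ & $1$ & $2$\\
$(3,2\mid5)$ & $(123)(45)$,\ $(124)(35)$ & $(14325)$ & $1,5$ & $2$\\
$(2,2,1\mid5)$ & $(12)(34)$,\ $(23)(45)$ & $(13542)$ & $2,4$ & $1$\\
\hline
$(2,2\mid2,2)$ & $(12)(34)$,\ $(13)(24)$ & $(14)(23)$ & $1,4$ & $2$\\
$(3,1\mid2,2)$ & $(123)$,\ $(234)$ & $(13)(24)$ & $2$ & $3$\\
$(2,2,2\mid3,3)$ & $(12)(34)(56)$,\ $(16)(23)(45)$ & $(135)(264)$ & $1,3,5$ & $2$\\
$(3,3\mid3,3)$ & $(123)(456)$,\ $(164)(235)$ & $(136)(254)$ & $1,5$ & $2$\\
\hline
$(5,3\mid2^{4})$ & $(123)(45678)$, & $(14)(25)(37)(68)$ & $2,5$ & $1,6$\\
 & $(246)(17835)$ & & & \\
$(3,3,\bar2\mid2^{4})$ & $(123)(456)(78)$, & $(15)(24)(37)(68)$ & $1,4$ & $2,8$\\
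 & $(176)(348)(25)$ & & & \\
$(3^{4}\mid2^{6})$ & $(123)(456)(789)(abc)$, & $(14)(27)(3a)$ & $1,4,7,c$ & $2,6,b$\\
 & $(1a5)(248)(37b)(6c9)$ & $(5c)(68)(9b)$ & & \\
$(3,3,2,2\mid4,2^{3})$ & $(162)(354)(78)(9a)$, & $(1a48)(27)(36)(59)$ & $3,6,7,9$ & $2,4$\\
 & $(238)(56a)(17)(49)$ & & & \\
$(\bar3,\bar3,\bar3,2,2\mid5,2^{4})$ & $(145)(286)(37b)(9a)(cd)$, & $(1db29)(34)$ & $9,c$ & $6,7$\\
 & $(253)(16a)(4d7)(89)(bc)$ & $(56)(7c)(8a)$ & & \\
\hline
\end{tabular}
\medskip
\caption{The basic tiles.}
\label{t}
\end{table}

In the first block of the table the points in the last column are loops. In the other two blocks they are links which join the faces in disjoint pairs; only the face of length $5$ in the last tile is left out.

\begin{lemma}
\label{derived}
There are tiles of the following types in which every piece larger than $1$ is marked.
\begin{enumerate}[(i)]
\item $(3,1,1\mid5)$ and $(3,3,3\mid9)$, each with a loop.
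\item The following, each with a link between its two faces and a loop at the longer one:
\begin{gather*}
(4,2\mid4,2),\quad(3,2,1\mid4,2),\quad(4,1,1\mid4,2),\\
(4,4\mid6,2),\quad(3,3,2\mid6,2),\quad(3,3,1,1\mid6,2),\\
(4,2,2\mid5,3),\quad(4,4,2\mid7,3),\quad(3,3,2,2\mid8,2).
\end{gather*}
\item $(3,2,2,2\mid4,3,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), graft $(2,1\mid3)$ onto a copy of itself, and likewise $(3,2\mid5)$, using the pieces of size $2$.

For (ii), note that all marks of $(2,2\mid2,2)$ have the same face $L(\omega)$, and that the same holds in $(2,2,2\mid3,3)$. Grafting $(3\mid3)$ at one or at two marks of these tiles gives $(4,2\mid4,2)$, $(4,4\mid6,2)$, $(4,2,2\mid5,3)$ and $(4,4,2\mid7,3)$. Grafting $(2,1\mid3)$ at one or at both marks of $(2,2\mid2,2)$ gives $(3,2,1\mid4,2)$ and $(3,3,1,1\mid6,2)$, while grafting it onto $(3,1\mid2,2)$ gives $(4,1,1\mid4,2)$. Grafting $(3,2\mid5)$ by its piece $2$ onto $(2,2\mid2,2)$ gives $(3,3,2\mid6,2)$. Finally, switch the points $1$ and $2$ of $(3,3,2,2\mid4,2^{3})$. This joins the faces $(1a48)$, $(27)$ and $(36)$, after which $1$ is a loop and $4$ is a link.

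For (iii), graft $(2,2,2\mid3,3)$ onto $(2,2\mid2,2)$.
\end{proof}

\section{A packing problem}

From now on $\sigma$ is as in Theorem \ref{main} or Theorem \ref{second}, and $g$ is a fixed element of $\Alt(n)$. Products of two conjugates of $\sigma$ are even, so we only have to show that $g$ is such a product. Here we reduce this to choosing a suitable collection of tiles.

A \emph{filler} is a pair of faces of length $2$ with a link between them. We shall \emph{serve} the cycles of $g$, singly or two at a time, in the following ways.
\begin{enumerate}[(a)]
\item A cycle of length $b+4j$, where $j\geq0$, is served by a face of length $b$ and $j$ fillers. The face must have a loop if $j>0$.
\item Two cycles of lengths $b+2i$ and $b'+2i+4j$, where $i,j\geq0$, are served by two linked faces of lengths $b$ and $b'$ and by $i+j$ fillers. The second face must have a loop if $j>0$.
\end{enumerate}
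The face in (a), or the pair of faces in (b), is called the \emph{base}. A \emph{packing} consists of a disjoint union of tiles and the following data.
\begin{itemize}
\item A partition of the faces into bases and fillers which together serve all cycles of $g$.
\item A partition of the pieces into groups whose sums are the cycle lengths of $\sigma$, such that every unmarked piece is alone in its group.
\end{itemize}

\begin{lemma}
\label{reduction}
In proving Theorems \ref{main} and \ref{second} it is enough to find a packing.
\end{lemma}

\begin{proof}
By Lemma \ref{switch}, switching the link of a base with the link of an unused filler lengthens both faces of the base by $2$. Switching a loop of a base with the link of an unused filler lengthens the face of that loop by $4$. In both cases the links and loops of the base survive. Repeating these operations we obtain a tile whose product $xy$ has the cycle type of $g$, while the pieces and marks are unchanged. Now apply Lemma \ref{fuse} within each group. The resulting permutations have the cycle type of $\sigma$, and their product is conjugate to $g$ in $\Sym(n)$.
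\end{proof}

We next arrange the cycles of $g$. A cycle is called odd or even according to its \emph{length}, so fixed points are odd cycles. Form as many disjoint pairs of cycles of equal length at least $2$ as possible, and call these pairs \emph{twins}. The remaining cycles of length at least $2$ are \emph{solitary}. Their lengths are distinct, so there are at most $\sqrt n$ of each parity.

An even twin is served by fillers alone, one of them acting as its base. The number of solitary even cycles is even, because $g\in\Alt(n)$. We arrange them in \emph{regular pairs}, whose lengths are congruent modulo $4$, and at most one \emph{irregular pair}, whose lengths are not. The possible bases are as follows.
\begin{itemize}
\item A regular pair has base $(6,2)$.
\item The irregular pair has base $(4,2)$. It may also have base $(8,2)$ if its lengths differ by at least $6$.
\item An odd cycle of length at least $3$ has base $3$ or $5$, according to its length modulo $4$. In one case below the base $9$ is used.
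\item An odd twin may instead have base $(3,3)$, and two odd cycles of different lengths at least $3$ may have base $(5,3)$ or $(7,3)$, according to their difference modulo $4$.
\end{itemize}
When odd cycles are served singly, the two members of a twin will be taken one after the other. If we stop between them, the second is regarded as solitary. Thus there are never more than $\sqrt n+1$ unserved solitary odd cycles.

We shall choose the tiles one by one. To serve a cycle or pair will now mean to supply its base; the fillers it needs are added to a common list of outstanding fillers. All fillers are interchangeable, and they may be supplied at any time.

The pieces are taken from a multiset of positive integers, the \emph{stock}, which initially consists of the cycle lengths of $\sigma$. A piece is either a whole member of the stock, or it is cut from a member, in which case the remainder is returned to the stock. We never leave a remainder equal to $1$. Hence the members equal to $1$ are always fixed points of $\sigma$. Barred pieces will only be taken from uncut cycles of $\sigma$.

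Let $n_{a}$ be the number of members of size $a$ in the current stock. Let $\ell$ be the number of all members and $N$ their sum, and put
$$f=n_{1},\qquad e=\sum_{a\geq5}(a-4)n_{a},\qquad s=e-3f,\qquad w=4\ell-N.$$
Then
\begin{equation}
\label{sw}
s=2n_{2}+n_{3}-w.
\end{equation}
Call the stock \emph{good} if $s\geq0$ or $w\leq7$. A good stock has $s\geq-7$.

\begin{lemma}
\label{initial}
The initial stock is good, and at least $400\sqrt n$ points lie in cycles of $\sigma$ of length at least $4$. In particular $\sqrt n\geq400$. Moreover $f+s+n_{4}\geq26\sqrt n$.
\end{lemma}

\begin{proof}
Let $m$ be the number of these points. In Theorem \ref{second} we are given that $s\geq0$ and $m\geq400\sqrt n$. In Theorem \ref{main} the bound $\ell\leq\lceil n/4\rceil+1$ is equivalent to $w\leq7$. Then (\ref{sw}) gives
$$n-m\leq3(3f+2n_{2}+n_{3})\leq3e+21\leq3m+21,$$
so $m\geq(n-21)/4\geq400\sqrt n$. In both cases
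$$m\leq4n_{4}+5e=4n_{4}+5s+15f\leq15(f+s+n_{4})+70,$$
and the last assertion follows.
\end{proof}

\section{Completing a packing}

This section describes the final stage of the construction. Assume that every solitary cycle has been served. What remains to be supplied is a number of fillers, a base $(3,3)$ for each unserved odd twin, and a face of length $1$ for each unserved fixed point of $g$. The total length of these faces is $N$. A \emph{refinement} of the stock is a way of cutting each of its members larger than $1$ into twos and threes.

\begin{lemma}
\label{finish}
The packing can be completed if the stock has a refinement for which both of the following conditions hold.
\begin{enumerate}[(A)]
\item Either only fillers remain and there are at least $f$ threes, or $f=0$ and there are at least four twos.
\item The stock has a member of size at least $5$, or it contains an uncut $2$-cycle of $\sigma$, or there is at most one three.
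\end{enumerate}
\end{lemma}

\begin{proof}
First use $f$ tiles $(3,1\mid2,2)$. There are enough fillers for this, since $4f\leq N$. Then use $(3^{4}\mid2^{6})$ as long as at least four threes and three fillers remain.

Suppose that four or more threes are left. Then at most two fillers remain. Their length is less than $12$, so something else remains too, and by (A) there are four twos. Supply these fillers by $(2,2\mid2,2)$. Next use $(3,3\mid3,3)$ and $(2,2,2\mid3,3)$ as long as possible. If a base $(3,3)$ is still missing, then there are at most one three and at most two twos, with sum at least $6$. So the pieces are $3,2,2$, and exactly one twin and one fixed point are unserved. Cutting $3=2+1$, we finish with $(2,2,2\mid3,3)$ and $(1\mid1)$. If no base $(3,3)$ is missing, cut all remaining pieces into ones and use tiles $(1\mid1)$.

Suppose now that at most three threes are left. If there are at least two, and an odd twin is unserved, use $(3,3\mid3,3)$ once. Then, as long as there are both a three and an unserved fixed point, cut $3=2+1$ and use $(1\mid1)$. If no three is left, the twos supply everything else, by means of $(2,2\mid2,2)$, $(2,2,2\mid3,3)$ and $(1\mid1)$.

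Otherwise all fixed points are served, and by parity exactly two threes are left. It follows that no twin was unserved, so only fillers remain. No two has been used so far. Once the last two threes are placed, we can finish with $(2,2\mid2,2)$.

Here we use (B). If there is an uncut $2$-cycle of $\sigma$, use $(3,3,\bar2\mid2^{4})$. If not, there is a member of size at least $5$, and its refinement contains $3+3$, $3+2$ or $2+2+2$. The threes of the refinement are interchangeable, so in the first two cases we may assume that the threes mentioned are among those left. In the first case recut $3+3$ as $2+2+2$. In the second keep $3+2$ as one piece and use $(5,3\mid2^{4})$. In the third recut $2+2+2$ as $3+3$ and use $(3^{4}\mid2^{6})$. Each time there are enough fillers, because their total length equals the sum of the unused pieces.
\end{proof}

\begin{lemma}
\label{threes}
Assume that only fillers remain, and that the stock is good or $f\leq1$. Then a refinement with the largest possible number of threes satisfies (A).
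\end{lemma}

\begin{proof}
Let $u$ be the number of threes. Since $4\mid N$, we have $u\equiv f\pmod2$, and so it suffices to show that $u\geq f-1$. This is clear if $f\leq1$. Let the stock be good. As $4\mid w$, the inequality $w\leq7$ implies $w\leq4$. Thus $s\geq-4$ by (\ref{sw}). A member $a\geq5$ yields at least $(a-4)/3$ threes, whence $3u\geq e\geq3f-4$.
\end{proof}

\section{Many fixed points}

The purpose of this section is to reduce to the case where the stock has few members equal to $1$.

\begin{lemma}
\label{few}
Either a packing exists, or some cycles of $g$ can be served, without supplying any filler, so that the remaining stock has the following properties.
\begin{enumerate}[(i)]
\item It is good and $f\leq5$.
\item Either $s\geq11\sqrt n$ or $n_{4}\geq11\sqrt n$.
\item It has a member of size at least $5$, or it is the initial stock.
\end{enumerate}
\end{lemma}

\begin{proof}
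As long as $f\geq6$, perform one of the following steps, if possible.
\begin{enumerate}
\item Serve an odd cycle by $(1\mid1)$, $(2,1\mid3)$ or $(3,1,1\mid5)$.
\item Serve a regular pair by $(3,3,1,1\mid6,2)$.
\item Serve the irregular pair. If there is a member of size $4$ or at least $6$, take a piece $4$ from it and use $(4,1,1\mid4,2)$. Otherwise cut a member $5$ into $3+2$ and use $(3,2,1\mid4,2)$.
\end{enumerate}
The pieces of size $1$ are members of the stock. In (1) and (2) the other pieces are cut from members of size at least $5$. Such members are available, in (3) as well, because a good stock with $f\geq6$ has $e\geq11$.

A step which uses $j$ ones decreases $e$ by at most $3j$, so it does not decrease $s$. If it decreases $\ell$ by $k$, then it decreases $N$ by at most $4k$, so it does not increase $w$. Therefore the stock remains good. After each step $f\geq4$, so $e\geq5$. This gives (iii).

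Suppose that the process stops with $f\geq6$. Then only fillers remain, and Lemmas \ref{threes} and \ref{finish} provide a packing.

We may therefore assume (i). A step (1) which uses $j$ ones decreases $e$ by at most $2j$, so it does not decrease $f+s+n_{4}$. There are at most $\sqrt n/2$ steps (2) and (3), and each decreases this quantity by at most $3$. By Lemma \ref{initial} we end with $s+n_{4}\geq24\sqrt n-5$, and (ii) follows.
\end{proof}

\section{Few fixed points}

In this section we finish the proofs of Theorems \ref{main} and \ref{second}. One family of cycle types needs separate preparation, in order to secure condition (B).

\begin{lemma}
\label{134}
Assume that every cycle of $\sigma$ has length $1$, $3$ or $4$, and that at least two have length $3$. Starting from the initial stock, tiles can be chosen so that the remaining stock has $f\leq1$, $n_{3}\leq1$, $n_{4}\geq11\sqrt n$ and no member larger than $4$.
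\end{lemma}

\begin{proof}
Here $e=0$. Since the stock is good, either $f=0$ or $3f+n_{3}\leq7$. Hence $f\leq1$. Initially $n_{4}\geq100\sqrt n$, and at most two members of size $4$ will be used.

Our bases have at most $9$ points for each cycle that they serve. Thus, whenever no odd twin and at most five fixed points are unserved, all bases still to be chosen have total length less than $20\sqrt n$. As $N\geq4n_{4}$, at least three more fillers are then needed, whichever bases are chosen later, and we may supply them at once.

As long as $n_{3}\geq4$, do the following. Serve an odd twin by $(3,3\mid3,3)$ if there is one. If not, cut two threes into ones and serve six fixed points, if there are that many. Otherwise supply three fillers by $(3^{4}\mid2^{6})$. We may now assume that $n_{3}$ is $2$ or $3$.

If an odd twin is unserved, use $(3,3\mid3,3)$ once more. If not, but two odd cycles are unserved, serve each of them using one three: by $(3\mid3)$, by $(3,2\mid5)$ with the piece $2$ cut from a four, or by $(1\mid1)$ after cutting $3=2+1$. In both cases we are done.

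So assume that at most one odd cycle is unserved. If $f=1$, supply a filler by $(3,1\mid2,2)$. We may again assume that $n_{3}$ is $2$ or $3$, and now the stock consists of threes and fours only. If there is an irregular pair, cut a four into $2+2$. Serve the pair by $(3,3,2,2\mid8,2)$ if its lengths differ by at least $6$. Otherwise serve it by $(3,3,2,2\mid4,2^{3})$, which also supplies a filler.

If there is no irregular pair, then the even cycles and the fillers contribute a multiple of $4$ to $N$. Since $N\equiv3n_{3}\pmod4$, we must have $n_{3}=3$, and there is an unserved odd cycle, of length $c\equiv1\pmod4$. If $c\geq9$, serve it by $(3,3,3\mid9)$. If $c=5$, use $(\bar3,\bar3,\bar3,2,2\mid5,2^{4})$; the three threes are uncut cycles of $\sigma$. If $c=1$, cut a four into $3+1$ and use $(3^{4}\mid2^{6})$ and $(1\mid1)$.
\end{proof}

Apply Lemma \ref{134} if $\sigma$ satisfies its hypothesis, and Lemma \ref{few} otherwise. We may assume that we have reached a stock with $f\leq5$, which is good if $f\geq2$, and for which $s\geq11\sqrt n$ or $n_{4}\geq11\sqrt n$. In both cases we continue as follows.

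\begin{quote}
$(*)$ As long as $f\geq1$ and some odd cycle is unserved, serve such a cycle by $(1\mid1)$, $(2,1\mid3)$ or $(2,2,1\mid5)$, using a member of size $1$.
\end{quote}

We then serve all solitary cycles. The tiles used for these two tasks will have total size at most
$$25+5(\sqrt n+1)+(4\sqrt n+4)\leq10\sqrt n.$$
Note that after $(*)$ either $f=0$ or all odd cycles are served. In the latter case only fillers will remain at the end.

\begin{lemma}
\label{S}
If $s\geq11\sqrt n$, then the packing can be completed.
\end{lemma}

\begin{proof}
We cut all pieces larger than $1$ from members of size at least $5$. By the above bound $s$ stays at least $\sqrt n$, so such members are always available. Perform $(*)$. Serve the solitary odd cycles by $(3\mid3)$ and $(3,2\mid5)$, and the regular pairs by $(3,3,2\mid6,2)$.

Suppose that the irregular pair exists and is unserved. If its lengths differ by at least $6$, use $(3,3,2,2\mid8,2)$. If they differ by $2$ and some filler is required, by this pair or by any other cycles, use $(3,3,2,2\mid4,2^{3})$. In the remaining case the lengths are $4$ and $2$, and every unserved twin consists of $3$-cycles. Since $N>6$, there is such a twin or an unserved fixed point. For a twin use $(3,2,2,2\mid4,3,2)$ and $(3\mid3)$. For a fixed point use $(4,2\mid4,2)$. Here the piece $4$ is either cut from a member of size at least $6$, or it is obtained as $5=4+1$, with the $1$ going to a tile $(1\mid1)$.

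Now $s\geq\sqrt n\geq400$. So the stock is good and has a member of size at least $5$, and (B) holds. If only fillers remain, then (A) holds by Lemma \ref{threes}. Otherwise $f=0$, and we can start a refinement by cutting four twos from members of size at least $5$. Lemma \ref{finish} applies.
\end{proof}

\begin{lemma}
\label{Q}
If $n_{4}\geq11\sqrt n$, then the packing can be completed.
\end{lemma}

\begin{proof}
At this point at least one of the following is true: the stock has a member of size at least $5$; it contains an uncut $2$-cycle of $\sigma$; it has no member larger than $4$ and $n_{3}\leq1$. This follows from Lemma \ref{few}(iii) and Lemma \ref{134}. Any of these properties implies (B), and we shall see that one of them persists.

We take all pieces of size $2$ or $4$ from members of size $4$. The two twos of a tile $(2,2,1\mid5)$ are taken from the same member. At most $5\sqrt n$ members of size $4$ will be used.

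Perform $(*)$. Serve the regular pairs by $(4,4\mid6,2)$. Serve the irregular pair, if it exists and is unserved, by $(4,1,1\mid4,2)$ when $f\geq2$ and by $(4,2\mid4,2)$ otherwise. Serve the solitary odd cycles two at a time, by $(4,2,2\mid5,3)$ or $(4,4,2\mid7,3)$, or by $(2,2,2\mid3,3)$ should two lengths coincide. None of this affects the three properties above.

One solitary odd cycle may be left, in which case $f=0$. We serve it by $(3\mid3)$ or $(3,2\mid5)$, and so we need a piece of size $3$. Take a member of size $3$ if there is one. If there is none, cut the piece from a member of size at least $5$; afterwards the stock either still has a member of size at least $5$, or has $n_{3}\leq1$. If neither choice is possible, then all members are even. So $N$ is even, and there must be an unserved fixed point of $g$. Cut a four into $3+1$, and use the $1$ to serve that fixed point. In every case (B) holds.

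If something other than fillers remains, then $f=0$, and two members of size $4$ give four twos. Assume that only fillers remain. If now $f\geq2$, then the stock was good at the start of this proof, and the only tiles used since are those in $(*)$, $(4,4\mid6,2)$ and $(4,1,1\mid4,2)$. With the pieces taken as above, none of these decreases $s$ or increases $w$. Thus the stock is good or $f\leq1$, and (A) holds by Lemma \ref{threes}. Lemma \ref{finish} applies.
\end{proof}

Theorems \ref{main} and \ref{second} now follow from Lemmas \ref{reduction}, \ref{S} and \ref{Q}.

\section{Large conjugacy classes}

It remains to justify the bound $\sqrt n$ in Theorem \ref{second} and to prove Corollary \ref{cor}. Write $\ell(x)$ for the number of cycles of $x\in\Sym(n)$, and put $v(x)=n-\ell(x)$.

\begin{lemma}
\label{sharp}
Let $n$ be large and $4\leq m\leq\sqrt n-3$. If $\sigma$ has one cycle of length $m$ and all its other cycles have length $2$, then the square of its class in $\Sym(n)$ is not $\Alt(n)$.
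\end{lemma}

\begin{proof}
Choose $g\in\Alt(n)$ with at least $\sqrt n$ cycles, all of different lengths. Suppose that $g=xy$ with $x$ and $y$ conjugate to $\sigma$. On an orbit of $\langle x,y\rangle$ on which both $x$ and $y$ are involutions without fixed points, $xy$ has two cycles of equal length. So every orbit contains the long cycle of $x$ or that of $y$, and there are at most two orbits. The Riemann--Hurwitz inequality gives $\ell(x)+\ell(y)+\ell(g)\leq n+4$. Since $\ell(x)+\ell(y)=n-m+2$, we get $\ell(g)\leq m+2<\sqrt n$, a contradiction.
\end{proof}

We need three known results. The first is \cite[Theorem 3]{LT}, the second is from \cite{LSS}, and the third is contained in \cite[Section 4]{EKS}.

\begin{lemma}[Larsen, Tiep]
\label{LT}
If $n$ is sufficiently large and $C$ is a class of $\Alt(n)$ which is not a class of $\Sym(n)$, then $C^{2}\supseteq\Alt(n)\setminus\{1\}$.
\end{lemma}

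\begin{lemma}[Liebeck, Schul, Shalev]
\label{LSS}
There is $\eta>0$ such that $|C^{2}|\geq|C|^{3/2}$ for every conjugacy class $C$ of a non-abelian finite simple group $G$ with $|C|\leq|G|^{\eta}$.
\end{lemma}

\begin{lemma}[Edmonds, Kulkarni, Stong]
\label{EKS}
Every $\sigma\in\Sym(n)$ has conjugates $x$ and $y$ with $v(xy)\geq\min\{2v(\sigma),n-2\}$.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{cor}]
At most $2^{n}n^{n-\ell}$ permutations have exactly $\ell$ cycles, and the centralizer of each has order at most $3^{n}n^{\ell}$. Thus, uniformly for $x\in G$,
\begin{equation}
\label{size}
|x^{G}|=|G|^{v(x)/n+o(1)}.
\end{equation}

The group $G$ has at most $2^{n}$ classes, so the set $S$ in (i) contains a class $C$ of size at least $|G|^{3/4+\epsilon/2}$. By (\ref{size}) its elements have at most $n/4$ cycles. Part (i) follows from Theorem \ref{main} if $C$ is a class of $\Sym(n)$, and from Lemma \ref{LT} otherwise.

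For (ii), choose $\epsilon>0$ with $\theta(3/4+\epsilon)<1$. If $|C|\geq|G|^{3/4+\epsilon}$, or if $C$ is not a class of $\Sym(n)$, then $|C^{2}|=|G|-\delta(C)$ by (i) and Lemma \ref{LT}. If $|C|\leq|G|^{\eta}$, apply Lemma \ref{LSS}. In the remaining range, Lemma \ref{EKS} and (\ref{size}) give
$$|C^{2}|\geq\min\{|C|^{2},|G|\}^{1-o(1)}\geq|C|^{\theta}.$$

Finally, let $C$ be the class of $l$-cycles, where $l$ is the largest odd integer less than $\lfloor3n/4\rfloor$. Then $C=C^{-1}$, and $|C|=|G|^{3/4+o(1)}$ by (\ref{size}). By Bertram's theorem \cite{B}, the set $C^{2}$ misses an element of $G$, which is not the identity. Hence (i) fails for every exponent smaller than $3/4$, and (ii) fails for every $\theta>4/3$.
\end{proof}

\end{document}
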